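\documentclass[11pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amscd}

\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\GG{{\mathbb G}}
\def\TT{{\mathbb T}}
\def\Aff{{\mathbb A}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\fL{\mathfrak{L}}
\def\fM{\mathfrak{M}}
\def\fY{\mathfrak{Y}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ch}{Ch}
\DeclareMathOperator{\dv}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{The Chow ring of $\ol{M}_{0,m}(\PP^n,d)$ by excision}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A.~M.~Musta\c{t}\v{a} and A.~Musta\c{t}\v{a} found generators and relations
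for a ring $B^*(\ol{M}_{0,m}(\PP^n,d))$ whose $S_d$-invariants form the
rational Chow ring of the space of stable maps $\ol{M}_{0,m}(\PP^n,d)$, $m>0$.
We give a short proof of their theorem, with no intermediate moduli spaces and
no blow-ups. Each relation comes from a closed subset removed from a vector
bundle, and the excision sequence shows that there are no others.
\end{abstract}
\maketitle

\section*{Introduction}

Genus zero stable maps of degree $d$ to $\PP^n$, with $m$ marked points, form a
smooth proper Deligne--Mumford stack $\ol{M}=\ol{M}_{0,m}(\PP^n,d)$
(\cite{BM}, \cite{FP}). Our subject is its Chow ring with rational
coefficients, for $m>0$.

In degree zero the ring is known from Keel's work \cite{Ke}, and some cases of
low degree are treated in \cite{BO} and \cite{C}. The general answer is due to
A.~M.~Musta\c{t}\v{a} and A.~Musta\c{t}\v{a}: see \cite{MM1} for $m=1$ and
\cite[Theorem 5.1]{MM2} for all $m>0$. They write $A^*(\ol{M})$ as the
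$S_d$-invariant part of an extended Chow ring $B^*(\ol{M})$, and present
$B^*(\ol{M})$ by divisor classes and five families of relations. Their proof,
the only one we know, constructs a chain of stacks of weighted stable maps,
shows that consecutive ones differ by weighted blow-ups, follows the extended
Chow rings of all strata through the chain, and then eliminates the redundant
relations. Later, in \cite{MM3}, they showed that $B^*(\ol{M})$ is the Chow ring
of a non-separated \'etale cover of $\ol{M}$, which parametrizes stable maps
with marked components.

Here we prove the presentation, for all $m>0$, $n$ and $d$, by computing the
Chow ring of such a cover directly. Factor the pullback of $\cO_{\PP^n}(1)$ into
$d$ line bundles of degree one. Up to an affine bundle, the stack of curves with
$d$ such line bundles is the torus quotient of an open set in an explicit vector
bundle over an open set of affine space. The loci removed are cut out by
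coordinates, and their classes are relations (2) and (3) of the theorem. A map
to $\PP^n$ is then a point of a second vector bundle, and removing the linear
systems with a base point gives relations (1) and (5). Relation (4) turns out to
follow from the others. In this way generation, validity of the relations and
their completeness are proved together, with no induction on $m$ or $d$.

Several ingredients are borrowed. The idea of the cover, and the statement of
Proposition \ref{cover}, belong to \cite{MM3}; we include a direct proof.
Curves with decorated components were also used by Costello \cite{Co}. Excision
of the base point locus is Pandharipande's method for maps with smooth source
(\cite{P1}, see also \cite{CF}), and the description of maps as sections over a
stack of line bundles is standard in the theory of quasimaps (\cite{CK}). The
coordinates of section 3 are modeled on the charts of De Concini and Procesi
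\cite{DP}, and the comparison with a toric base follows \cite{FY} and the theory
of Artin fans (see \cite{MPS}). For prestable rational curves, additive
generators and relations were found in \cite{BS} by means of higher Chow groups.
Our proof quotes none of these results.

Section 1 introduces labeled curves and the cover, and section 2 identifies the
Chow ring of the cover with $B^*(\ol{M})$. The first excision is carried out in
section 3. Section 4 contains two lemmas on the universal curve, from which the
second excision and Theorem \ref{main} follow in section 5. Two misprints in the
statement of \cite{MM2} are corrected in Remark \ref{misprints}. We do not
discuss the additive basis which is also constructed in that paper.

\section{Labeled curves and an \'etale cover of $\ol{M}_{0,m}(\PP^n,d)$}

Let $m,n\geq 1$ and $d\geq 0$, with $m\geq 3$ if $d=0$. The base field has
characteristic zero or greater than $d$. Chow groups have rational coefficients
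and are those of \cite{Kr}, defined for Artin stacks of finite type, separated
or not. We use their standard properties
(\cite[Theorem 2.1.12, Corollary 2.5.7]{Kr}), in particular the following.
\begin{itemize}
\item For $Z\subset X$ closed, $A_*(Z)\to A_*(X)\to A_*(X\setminus Z)\to 0$ is
exact.
\item Pullback to a vector bundle, or to an affine bundle (a torsor under a
vector bundle), is an isomorphism.
\item For a Deligne--Mumford stack these are the groups of cycles modulo
divisors of rational functions (\cite{V}). For a quotient stack they are the
equivariant Chow groups of \cite{EG}.
\end{itemize}

Let $M=\{1,\dots,m\}$ and $M'=M\setminus\{1\}$. Let $D$ be a set with $d$
elements, permuted by $S_d$, and put $D'=M'\sqcup D$. Let $\cH$ be the set of
nonempty proper subsets of $D'$ other than the singletons $\{i\}$, $i\in M'$.
Sums and products over subsets of $D'$ range over $\cH$ unless otherwise stated.

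A set $I\subset\cH$ is \emph{nested} if any two of its members are disjoint or
comparable by inclusion. It defines a tree with set of vertices $I\cup\{D'\}$
and root $D'$. The set $\ch(v)$ of \emph{children} of a vertex $v$ consists of
the maximal members of $I$ strictly contained in $v$, and of the elements of $v$
lying in none of these. Thus each $i\in v$ belongs to exactly one child of $v$,
possibly $i$ itself. We call a child \emph{special} if it is not an element of
$D$.

\begin{definition}
A family of \emph{labeled curves} is a family of connected nodal curves of genus
zero with disjoint smooth sections $\{p_i\}_{i\in M}$, together with line
bundles $\{\cL_i\}_{i\in D}$ trivialized along $p_1$, such that on each
geometric fiber:
\begin{enumerate}
\item $\cL_i$ has degree $1$ on one component, said to carry the label $i$, and
degree $0$ on the others;
\item a component carrying no label has at least three nodes or marked points.
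\end{enumerate}
We write $\fL$ for the stack of labeled curves and $\pi:\cC\to\fL$ for the
universal curve. For $i\in M'$ we set $\cL_i=\cO(p_i)$, which is also
trivialized along $p_1$.
\end{definition}

In genus zero the relative Picard space is \'etale, and a line bundle
trivialized along $p_1$ is determined, up to unique isomorphism, by its degrees
on the components of the fibers. Conditions (1) and (2) are open. Hence $\fL$ is
representable and \'etale over the smooth stack $\fM_{0,m}$ of prestable curves.
The map $\pi$ is projective, since
$\omega_\pi(\sum p_i)\otimes\bigotimes_{i\in D}\cL_i^{3}$ is relatively ample.

The \emph{type} of a node is the set of labels and markings which it separates
from $p_1$. By (2), the nodes of a labeled curve have distinct types, and these
form a nested subset of $\cH$, whose tree is the dual tree of the curve. In
particular $\fL$ is of finite type. The type is locally constant on the locus of
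nodes in $\cC$, which is finite and unramified over $\fL$. So the locus $N_h$ of
nodes of type $h$ maps isomorphically onto a closed substack
$\Delta_h\subset\fL$. The smoothing parameters of the nodes are independent
local coordinates on $\fM_{0,m}$. Therefore the $\Delta_h$ are smooth divisors
with simple normal crossings, $\cC$ is smooth, and
$$\pi^*\Delta_h=C_h+C^h,$$
where $C_h$ and $C^h$ meet transversally along $N_h$, and $C^h$ is the side
containing $p_1$. Note that
\begin{equation}\label{incidence}
C_h\cap C_{h'}=\emptyset \ \text{ if $h,h'$ are incomparable},\qquad
C_h\cap C^{h'}=\emptyset \ \text{ if } h\subsetneq h'.
\end{equation}

For $I$ nested, let $\Delta_I=\bigcap_{h\in I}\Delta_h$, and let
$\Delta_I^\circ$ be its dense open part where there are no further nodes. Over
$\Delta_I^\circ$ the curve is a union of $\PP^1$-bundles $\Gamma_v$, one for
each vertex. Let $p_v$ be the section $N_v$ of $\Gamma_v$, or $p_1$ if $v$ is
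the root.

Put $\Psi=p_1^*\omega_\pi$, $\psi=c_1(\Psi)$ and $T_h=-[\Delta_h]$. For every
$i\in D'$,
\begin{equation}\label{Li}
\cL_i=\cO\Big(p_1-\sum_{h\ni i}C_h\Big)\otimes\pi^*\Psi .
\end{equation}
Indeed, on a fiber with a node of type $h$, the bundle $\cO(-C_h)$ has degree
$1$ on $\Gamma_h$, degree $-1$ on its parent, and degree $0$ elsewhere. So the
two sides have the same degrees, and both are trivialized along $p_1$.

\begin{definition}
$\ol{M}'$ is the stack of stable maps in $\ol{M}$ together with a labeling of
the source in which each component carries as many labels as its degree.
\end{definition}

The stack $\ol{M}'$ is open in $\ol{M}\times_{\fM_{0,m}}\fL$. It is thus
representable and \'etale over $\ol{M}$, and it is smooth over $\fL$ because
$\ol{M}$ is smooth over $\fM_{0,m}$. We write $\ol{M}'_I$ for the preimage of
$\Delta_I$ in $\ol{M}'$.

\section{The extended Chow ring as the Chow ring of the cover}

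For $I$ nested, let $\ol{M}_I$ be the usual fiber product of spaces of stable
maps attached to the tree of $I$. The factor at $v$ has marked points $p_v$ and
one for each special child, its degree is the number of remaining children, and
the maps are required to agree along the edges. Let $\ol{M}_I^\circ$ be the open
part where all the sources are smooth. For $I\subset J$ there are finite
unramified gluing maps $\phi^I_J:\ol{M}_J\to\ol{M}_I$, and each $\gamma\in S_d$
gives an isomorphism $\gamma:\ol{M}_I\to\ol{M}_{\gamma I}$ over
$\ol{M}_\emptyset=\ol{M}$. It is the identity if $\gamma$ lies in the subgroup
$G_I$ preserving every member of $I$.

\begin{definition}[{\cite[Definition 4.1]{MM2}}]
$B^*(\ol{M})$ is the quotient of $\bigoplus_I A^{*-|I|}(\ol{M}_I)$ by the
relations
\begin{equation}\label{sim}
\phi^I_{J*}\alpha=\sum_{\gamma\in G_I/G_J}\gamma_*\alpha,
\qquad I\subset J,\quad \alpha\in A^*(\ol{M}_J).
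\end{equation}
To multiply classes on $\ol{M}_I$ and $\ol{M}_J$, one multiplies the pullbacks
to $\ol{M}_{I\cup J}$ of the two classes and of the top Chern class of the
normal bundle of $\ol{M}_{I\cap J}\to\ol{M}$. The product is zero if $I\cup J$
is not nested.
\end{definition}

The ring $A^*(\ol{M})$ is recovered as follows. The maps
$[S_d:G_I]^{-1}\phi^\emptyset_{I*}$ respect (\ref{sim}), so they define a left
inverse of the ring homomorphism $A^*(\ol{M})\to B^*(\ol{M})$. By (\ref{sim})
with $I=\emptyset$, the sum of the $S_d$-translates of any class lies in
$A^*(\ol{M})$. Hence
\begin{equation}\label{invariants}
A^*(\ol{M})=B^*(\ol{M})^{S_d}.
\end{equation}

\begin{proposition}\label{cover}
There is a ring isomorphism $\theta:B^*(\ol{M})\to A^*(\ol{M}')$ which extends
pullback from $\ol{M}$ and sends $[\ol{M}_{\{h\}}]$ to $[\ol{M}'_{\{h\}}]$.
\end{proposition}

\begin{proof}
Cutting at the nodes with types in $I$ and forgetting the labels defines
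$\epsilon_I:\ol{M}'_I\to\ol{M}_I$. For $I\subset J$ the square
\begin{equation}\label{square}
\begin{CD}
\bigsqcup_{\gamma\in G_I/G_J}\ol{M}'_{\gamma J} @>>> \ol{M}'_I\\
@V{\gamma^{-1}\epsilon_{\gamma J}}VV @VV{\epsilon_I}V\\
\ol{M}_J @>{\phi^I_J}>> \ol{M}_I
\end{CD}
\end{equation}
is Cartesian. Indeed, take a family glued from pieces indexed by the vertices of
$J$. A labeling distributes $D$ among the pieces according to their degrees, in
a locally constant way. The distributions which refine the one prescribed by $I$
form a single $G_I$-orbit, and the one prescribed by $J$ has stabilizer $G_J$.
The case $I=\emptyset$ shows that each $\epsilon_J$ is \'etale. It is an
isomorphism over $\ol{M}_J^\circ$, where the labeling is forced.

For a cycle $\alpha$ on $\ol{M}_I$, let $\theta(\alpha)$ be
$\epsilon_I^*\alpha$, viewed as a cycle on $\ol{M}'$. By flat base change in
(\ref{square}),
\begin{equation}\label{cycles}
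\theta(\phi^I_{J*}\alpha)=\sum_{\gamma\in G_I/G_J}\theta(\gamma_*\alpha)
\end{equation}
holds for cycles $\alpha$ on $\ol{M}_J$, so $\theta$ is defined on
$B^*(\ol{M})$. It is multiplicative by the excess intersection formula, since
$\ol{M}'_I$ and $\ol{M}'_J$ meet in $\ol{M}'_{I\cup J}$ with excess bundle the
normal bundle of $\ol{M}'_{I\cap J}$.

We construct the inverse on cycles. The generic point of an integral closed
substack $Z'\subset\ol{M}'$ lies in
$\epsilon_J^{-1}(\ol{M}_J^\circ)\cong\ol{M}_J^\circ$ for exactly one $J$. Let
$Z$ be its closure in $\ol{M}_J$, and set $\eta[Z']=[Z]\in B^*(\ol{M})$. As
$\epsilon_J$ is \'etale, $\epsilon_J^{-1}(Z)$ is reduced and its part over
$\ol{M}_J^\circ$ is dense. Hence $\epsilon_J^{-1}(Z)=Z'$ and $\theta[Z]=[Z']$.

We claim that for every cycle $\beta$ on $\ol{M}_I$, the element
$\eta\theta(\beta)$ is the class of $\beta$ in $B^*(\ol{M})$. The images of the
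$\ol{M}_J^\circ$ with $J\supset I$ cover $\ol{M}_I$, and the gluing maps are
finite. So we may assume that $\beta=\phi^I_{J*}[Z]$, with $Z$ integral and
meeting $\ol{M}_J^\circ$. Then $\eta\theta(\beta)=\sum_\gamma\gamma_*[Z]$ by
(\ref{cycles}), and this equals $\beta$ by (\ref{sim}).

Finally, a nonzero rational function $f$ on $Z'$ is also one on $Z$, and
$\dv_{Z'}f=\theta(\dv_Zf)$. By the claim, $\eta(\dv_{Z'}f)=0$. Thus $\eta$
descends to $A^*(\ol{M}')$, where it is inverse to $\theta$.
\end{proof}

\section{The Chow ring of the stack of labeled curves}

Let $\fL^+\to\fL$ parametrize sections $s_i$ of $\cL_i$, for $i\in D$, which are
equal to $1$ along $p_1$. This is an affine bundle, a torsor under
$\bigoplus_{i\in D}\pi_*\cL_i(-p_1)$. If $\Gamma_v$ carries the label $i$, then
choosing $s_i$ amounts to choosing its zero on $\Gamma_v$, which may be any
point other than $p_v$. For $i\in M'$, let $s_i$ be the canonical section of
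$\cO(p_i)$.

Let $Y\to\fL^+$ be the torsor under $\TT=\GG_m\times\GG_m^{\cH}$ of
trivializations of $\Psi$ and of all the $\cO(\Delta_h)$. Then
$A^*(\fL)=A^*_\TT(Y)$, and we regard $\psi$ and the $T_h$ as a basis of the
characters of $\TT$. We shall write down $Y$ in coordinates.

On $Y$ the canonical section of $\cO(\Delta_h)$ becomes a function $t_h$, of
weight $-T_h$. These functions map $Y$ to
$$U=\{t\in\Aff^{\cH} : \{h: t_h=0\}\text{ is nested}\},$$
and the map is smooth because the $\Delta_h$ have simple normal crossings. For
$S\subset D'$ put $u_S=\prod_{h\supseteq S}t_h$.

By (\ref{Li}), the section $s_i$ becomes a rational function $z_i$ on the curve
over $Y$, with a simple pole along $p_1$ and no other, vanishing on $C_h$
whenever $i\in h$. All the $z_i$ have the same polar part. So for $i\neq j$ the
difference $z_j-z_i$ is a regular function on $Y$, which vanishes on $\Delta_h$
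whenever $i,j\in h$. We may therefore write
$$z_j-z_i=u_{ij}\,x_{ij},$$
where $x_{ij}$ is a regular function on $Y$ of weight
$\psi+\sum_{h\supseteq\{i,j\}}T_h$. For distinct $i,j,l\in D'$ we have
\begin{equation}\label{V}
x_{ij}+x_{ji}=0,\qquad
\frac{u_{ij}}{u_{ijl}}\,x_{ij}+\frac{u_{jl}}{u_{ijl}}\,x_{jl}
+\frac{u_{li}}{u_{ijl}}\,x_{li}=0 .
\end{equation}
The coefficients are monomials in the $t_h$. Let $V\to U$ be the scheme of all
solutions $(t,x)$ of the linear equations (\ref{V}). We have obtained a
$\TT$-equivariant map $Y\to V$ over $U$.

Let $a,b$ be disjoint subsets of $D'$, each either a member of $\cH$ or a
singleton in $M'$. Choose $i\in a$ and $j\in b$, and set
$$Z_{a,b}=\{t_a=t_b=x_{ij}=0\}\subset V.$$
Here and below, the equation $t_a=0$ and the factor $T_a$ are omitted when $a$
is a singleton in $M'$, and likewise for $b$.

\begin{lemma}\label{open}
$V$ is a vector bundle over $U$, and each $x_{ij}$ is a nonzero linear form on
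every fiber. The map $Y\to V$ is an open embedding, with complement
$\bigcup_{a,b}Z_{a,b}$.
\end{lemma}

\begin{proof}
We compare the fibers over a geometric point $t\in U$. Acting by $\TT$, we may
assume that $t_h=0$ for $h$ in a nested set $I$, and $t_h=1$ otherwise.

First consider $V_t$. Let $v$ be the smallest vertex containing $i,j,l$. If
these belong to three different children of $v$, the second equation in
(\ref{V}) reads $x_{ij}+x_{jl}+x_{li}=0$. If $i$ and $j$ belong to the same
child, it reads $x_{il}=x_{jl}$. The solutions are thus given by
$x_{ij}=q_c-q_{c'}$, where $c$ and $c'$ are the children to which $i$ and $j$
belong at the smallest vertex containing both, and the $q_c$ are arbitrary. In
other words,
\begin{equation}\label{fiber}
V_t=\prod_v \big(\Aff^{\ch(v)}/\text{translations}\big).
\end{equation}
There are $|I|+|D'|$ children in all and $|I|+1$ vertices, so
$\dim V_t=|D'|-1$ for every $t$. As $U$ is reduced, the first assertion follows.

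Next consider $Y_t$, which lies over $\Delta_I^\circ$. To each child $c$ of $v$
corresponds a point $q_c$ of the affine line $\Gamma_v\setminus p_v$: the node
$N_c$ if $c$ is a member of $I$, and the zero of $s_c$ if $c$ is an element of
$D'$. Let $i\in v$ belong to the child $c$. Division by $u_v$ identifies
$\cL_i$ with
$$\cO\Big(p_1+\sum_{h\supseteq v}C^h-\sum_{h\ni i,\ h\not\supseteq v}C_h\Big).$$
None of these divisors contains $\Gamma_v$. The positive part cuts out $p_v$ on
it, and the negative part cuts out $q_c$ if $c$ is a member of $I$, and nothing
otherwise. Moreover $s_i$ does not vanish at $p_v$, since $\cL_i$ is trivial
between $p_1$ and $p_v$. So $z_i/u_v$ restricts to an affine coordinate on
$\Gamma_v\setminus p_v$ with origin $q_c$. For $i,j\in v$ these coordinates
differ by the constant $(u_{ij}/u_v)x_{ij}$. They therefore define a
\emph{scale} on the line, that is, a coordinate up to translation. In this scale
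$x_{ij}=q_c-q_{c'}$ whenever $i$ and $j$ belong to different children $c,c'$.

A change of the trivializations of $\Psi$ and of the $\cO(\Delta_h)$, $h\in I$,
multiplies the $z_i$ by a unit $\lambda$ and the $t_h$ by units $\lambda_h$. It
multiplies the scale at $v$ by
$\lambda\prod_{h\in I,\,h\supseteq v}\lambda_h^{-1}$. This triangular
substitution is an automorphism of $\GG_m^{|I|+1}$, so choosing the
trivializations is the same as choosing all the scales. Thus an object of $Y_t$,
over any base, is a scaled affine line for each vertex $v$, with points
$\{q_c\}_{c\in\ch(v)}$ of which the special ones are distinct. This identifies
$Y_t$ with the open subset of (\ref{fiber}) where $q_c\neq q_{c'}$ for any two
special children of a vertex.

Both $Y$ and $V$ are smooth over $U$, and $Y\to V$ is an open embedding on each
geometric fiber. It is therefore representable, \'etale and universally
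injective, hence an open embedding. The locus $q_c=q_{c'}$ in $V_t$, for special
children $c,c'$ of one vertex, is the fiber of $Z_{c,c'}$. Conversely, suppose
that $Z_{a,b}$ meets $V_t$. Then each of $a,b$ is in $I$ or is a marking. At the
smallest vertex containing both, they belong to two distinct special children
$c,c'$, and the fiber of $Z_{a,b}$ is the locus $q_c=q_{c'}$.
\end{proof}

\begin{proposition}\label{curves}
$A^*(\fL)=A^*(\fL^+)$ is the quotient of $\QQ[\psi,\{T_h\}_{h\in\cH}]$ by the
elements
$$T_hT_{h'}\ \text{ for $\{h,h'\}$ not nested},\qquad
T_aT_b\Big(\psi+\sum_{h\supseteq a\cup b}T_h\Big)\ \text{ for $a,b$ as above}.$$
It surjects onto the Chow ring of the preimage of each $\Delta_I^\circ$ in
$\fL^+$.
\end{proposition}

\begin{proof}
Let $R=\QQ[\psi,\{T_h\}]$ be the $\TT$-equivariant Chow ring of a point. Suppose
that a $\TT$-variety $Z$ is, equivariantly, an open set in a vector bundle over
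an open set of a representation. Then $A_*^\TT(Z)=R\cdot[Z]$. By Lemma
\ref{open} this applies to the preimage of $\Delta_I^\circ$ in $Y$, which proves
the last assertion. It also shows, by excision, that removing a closed
subvariety $Z$ of this kind divides equivariant Chow groups by $R\cdot[Z]$.

The set $U$ is obtained from $\Aff^\cH$ by removing the subspaces
$t_h=t_{h'}=0$ with $\{h,h'\}$ not nested. So $A^*_\TT(V)=A^*_\TT(U)$ is $R$
modulo the first family. The set $Y$ is obtained from $V$ by removing the
$Z_{a,b}$. Each of these is a vector bundle over an open set of a coordinate
subspace, and is cut out transversally by its equations. Its class is thus
$\pm T_aT_b(\psi+\sum_{h\supseteq\{i,j\}}T_h)$. Modulo the first family, only
the sets $h$ which are nested with $a$ and with $b$ contribute, and such a set
contains $\{i,j\}$ exactly when it contains $a\cup b$.
\end{proof}

For $d=0$ we have $\fL=\ol{M}_{0,m}$, and this is Keel's theorem in the form
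given in \cite{DP} and \cite{FY}.

\section{Classes on the universal curve}

Put $\fY=\fL^+\times B\GG_m$, and let $\cO(H)$ be the universal line bundle on
the second factor, so that $A^*(\fY)=A^*(\fL)[H]$. From now on
$\pi:\cC\to\fY$, $\Delta_I$, $C_h$ and so on denote the pullbacks to $\fY$, and
we omit $\pi^*$ from the notation for classes. By Lemma \ref{open}, all these
stacks are quotients of quasi-projective varieties by a torus. Set
$$\cL=\pi^*\cO(H)\otimes\bigotimes_{i\in D}\cL_i,\qquad \xi=c_1(\cL),\qquad
\sigma=[p_1].$$

\begin{lemma}\label{module}
The $A^*(\fY)$-module $A^*(\cC)$ is generated by $1$, $\sigma$ and the classes
$[C^h]$, $h\in\cH$.
\end{lemma}

\begin{proof}
Partition $\cC$ into the section $p_1$ and the pieces
$E_{I,v}=\Gamma_v\setminus p_v$ lying over the strata $\Delta_I^\circ$. List
$p_1$ first, and order the other pieces by decreasing $|I|$ and then by
decreasing $|v|$. Every initial segment then has closed union. Each $E_{I,v}$ is
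an affine bundle over $\Delta_I^\circ$, so by Proposition \ref{curves} its Chow
group is generated over $A^*(\fY)$ by its fundamental class. By excision,
$A^*(\cC)$ is generated by $\sigma$ and the classes of the closures
$\ol{E}_{I,v}$.

Put $C_{D'}=\cC$. The restriction of $C_v$ to $\Delta_I$ is flat with reduced
fibers, whence
$$\sum_{v'\subseteq v}[\ol{E}_{I,v'}]
=[C_v]\prod_{h\in I\setminus\{v\}}[\Delta_h],$$
the sum being over vertices of $I$. These equations are triangular, so they
express each $[\ol{E}_{I,v}]$ in terms of $1$ and the classes
$[C_h]=[\Delta_h]-[C^h]$.
\end{proof}

We now multiply these generators by $\xi^{n+1}$ and push them forward. Fix
$h\in\cH\cup\{\emptyset\}$, and write $w_g=|(g\cap D)\setminus h|$ for
$g\in\cH$, and $w=|D\setminus h|$. Define polynomials
$$\psi_g=\psi+\sum_{g'\supsetneq g}T_{g'},\qquad
K_g=H+w\psi+\sum_{g'\supsetneq g}w_{g'}T_{g'},$$
$$P_g(t)=\frac{(K_g+w_gt)^{n+1}-(K_g-w_g\psi_g)^{n+1}}{t+\psi_g},$$
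\begin{equation}\label{rho}
\rho_h=\frac{(H+w\psi)^{n+1}-H^{n+1}}{\psi}
+\sum_{g}\big(P_g(T_g)-P_g(0)\big).
\end{equation}
Both divisions are exact in the polynomial ring.

\begin{lemma}\label{push}
We have $\pi_*(\xi^{n+1}\sigma)=H^{n+1}$, $\pi_*(\xi^{n+1})=\rho_\emptyset$, and
$\pi_*(\xi^{n+1}[C^h])=-T_h\rho_h$ for $h\in\cH$.
\end{lemma}

\begin{proof}
The first formula holds because $p_1^*\xi=H$. Put
$\xi_h=H+\sum_{i\in D\setminus h}c_1(\cL_i)$, so that $\xi_\emptyset=\xi$. Let
$h\in\cH$. On $C^h$ the bundles $\cL_i$ with $i\in h$ are trivial, so
$\xi=\xi_h$ there. On $C_h$ the bundles $\cL_i$ with $i\notin h$ are pulled back
from $\Delta_h$, so $\pi_*(\xi_h^{n+1}[C_h])=0$. Adding, we get
$\pi_*(\xi^{n+1}[C^h])=-T_h\,\pi_*(\xi_h^{n+1})$. It remains to prove that
$\pi_*(\xi_h^{n+1})=\rho_h$ for all $h\in\cH\cup\{\emptyset\}$.

Write $e_g=-[C_g]=T_g+[C^g]$. By (\ref{Li}),
\begin{equation}\label{xi}
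\xi_h=H+w\psi+w\sigma+\sum_g w_ge_g .
\end{equation}
Since $\sigma^2=-\psi\sigma$, $\pi_*\sigma=1$ and $\pi_*1=0$, the pushforward of
$(H+w\psi+w\sigma)^{n+1}$ is the first term of (\ref{rho}). Now add the terms
$w_ge_g$ one at a time, in order of decreasing $|g|$. At the step $g$ the
$(n+1)$-st power changes by a multiple of $e_g$, so the change depends only on
the restriction to $C_g$ of the sum formed so far. By (\ref{incidence}), on
$C_g$ we have $e_{g'}=T_{g'}$ for $g'\supsetneq g$, while $\sigma$ and the other
earlier $e_{g'}$ vanish. The restriction is thus $K_g$, and the change is
$F(e_g)-F(0)$, where $F(t)=(K_g+w_gt)^{n+1}$. Divide with remainder:
\begin{equation}\label{division}
F(t)-F(0)=r\,t+t(t-T_g)\,Q(t),
\end{equation}
where $r$ and the coefficients of $Q$ are polynomials in $H$, $\psi$ and the
$T_{g'}$.

We have $\pi_*e_g=0$ and $e_g(e_g-T_g)=-[N_g]$. For $i\in g$ the bundle $\cL_i$
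is trivial on $C^g$, hence on $N_g$. Restricting (\ref{Li}) to $N_g$ and using
(\ref{incidence}), we find $e_g|_{N_g}=-\psi_g$. Therefore
$$\pi_*\big(F(e_g)-F(0)\big)=T_g\,Q(-\psi_g).$$
On the other hand $P_g(t)=(F(t)-F(-\psi_g))/(t+\psi_g)$, so (\ref{division})
gives
$$P_g(T_g)=r-\psi_gQ(-\psi_g),\qquad P_g(0)=r-(\psi_g+T_g)Q(-\psi_g).$$
The step $g$ thus contributes $P_g(T_g)-P_g(0)$, as required.
\end{proof}

\section{Generators and relations for $B^*(\ol{M}_{0,m}(\PP^n,d))$}

In $B^*(\ol{M})$, let $H$ be the pullback of the hyperplane class by evaluation
at $p_1$, let $\psi$ be the cotangent class at $p_1$, and let
$T_h=-[\ol{M}_{\{h\}}]$. Set $T_\emptyset=1$.

\begin{theorem}[{\cite[Theorem 5.1]{MM2}}]\label{main}
The $\QQ$-algebra $B^*(\ol{M}_{0,m}(\PP^n,d))$ is the quotient of
$\QQ[H,\psi,\{T_h\}_{h\in\cH}]$ by the ideal with the following generators:
\begin{enumerate}
\item $H^{n+1}$;
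\item $T_hT_{h'}$, for $h,h'\in\cH$ neither disjoint nor comparable;
\item \begin{itemize}
\item $T_hT_{h'}(\psi+\sum_{g\supseteq h\cup h'}T_g)$, for disjoint
$h,h'\in\cH$;
\item $T_h(\psi+\sum_{g\supseteq h\cup\{i\}}T_g)$, for $h\in\cH$ and
$i\in M'\setminus h$;
\item $\psi+\sum_{g\supseteq\{i,j\}}T_g$, for distinct $i,j\in M'$;
\end{itemize}
\item $(H+d\psi+\sum_{h\ni i}|h\cap D|\,T_h)^{n+1}$, for $i\in M'$;
\item $T_h\rho_h$, for $h\in\cH\cup\{\emptyset\}$, with $\rho_h$ given by
{\rm(\ref{rho})}.
\end{enumerate}
The generators {\rm(4)} may be omitted. The ring
$A^*(\ol{M}_{0,m}(\PP^n,d))$ is the subring of invariants of $S_d$, which fixes
$H$ and $\psi$ and permutes the $T_h$.
\end{theorem}

\begin{proof}
By Proposition \ref{curves}, $A^*(\fY)$ is the polynomial ring modulo (2) and
(3).

The bundle $\cL$ has nonnegative degree on every component of every fiber. On
each fiber it is therefore globally generated, with $H^1=0$. So
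$W=(\pi_*\cL)^{\oplus(n+1)}$ is a vector bundle on $\fY$, and evaluation gives
an exact sequence of vector bundles on $\cC$,
$$0\to Z\to\pi^*W\to\cL^{\oplus(n+1)}\to 0 .$$
The image of the projective map $Z\to W$ is the locus where the $n+1$ sections
have a common zero. Its complement $W^\circ$ parametrizes objects of $\fY$
together with a map $f$ to $\PP^n$ and an isomorphism $f^*\cO(1)\cong\cL$. Such
an isomorphism can exist only if the degree of $f$ on each component is the
number of labels there. In that case $f$ is stable, and giving the isomorphism
is the same as giving its restriction $p_1^*f^*\cO(1)\cong\cO(H)$. Hence
$W^\circ=\ol{M}'\times_\fL\fL^+$, an affine bundle over $\ol{M}'$. By
Proposition \ref{cover}, $A^*(W^\circ)=B^*(\ol{M})$, and the classes $H$,
$\psi$, $T_h$ on the two sides correspond.

A proper surjection of varieties is surjective on rational Chow groups, and so
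on equivariant ones. Excision therefore gives an exact sequence
$$A_*(Z)\to A_*(W)\to A_*(W^\circ)\to 0 .$$
The first two terms are $A^*(\cC)$ and $A^*(\fY)$. The subbundle $Z$ has class
$c_{n+1}(\cL^{\oplus(n+1)})=\xi^{n+1}$ in $\pi^*W$, so the first map is
$\alpha\mapsto\pi_*(\xi^{n+1}\alpha)$. We conclude that
$$B^*(\ol{M})=A^*(\fY)\big/\pi_*\big(\xi^{n+1}A^*(\cC)\big).$$
By Lemmas \ref{module} and \ref{push}, the ideal on the right is generated by
(1) and (5). For $i\in M'$ it contains
$\pi_*(\xi^{n+1}[p_i])=(p_i^*\xi)^{n+1}$. This is the element (4), because
(\ref{xi}) gives
\begin{equation}\label{evi}
p_i^*\xi=H+d\psi+\sum_{h\ni i}|h\cap D|\,T_h .
\end{equation}
The last assertion is (\ref{invariants}).
\end{proof}

Formula (\ref{evi}) is the divisor relation of Lee and Pandharipande \cite{LP}.
Relation (5) says that the pullback of the $(n+1)$-st power of the hyperplane
class integrates to zero over the universal curve, and over each $C^h$.

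\begin{remark}\label{misprints}
We compare our statement with the printed one. Since
$$K_g-w_g\psi_g=H+|D\setminus(h\cup g)|\,\psi
+\sum_{g'\supsetneq g}|(g'\cap D)\setminus(h\cup g)|\,T_{g'},$$
our $P_g$ is the polynomial $P$ of \cite[Theorem 5.1]{MM2}, with $g=h'$. It
vanishes for $g=h$. The term written there as $\psi^{-1}(H+w\psi)^{n+1}$ is the
first term of (\ref{rho}), the summand $H^{n+1}$ being dropped by (1).

In two places the arXiv text of \cite{MM2} has a misprint, and we have stated
what its proof and the comments following it describe. First, relation (4) is
printed with $|h\cap M'|$ in place of $|h\cap D|$. For $m=3$, $n=d=1$ and $i=2$
this would be the class $(H_2+2T_{\{2,3\}})^2$, where $H_2=p_2^*\xi$. That class
is not zero, as its product with $H_2$ has degree $-4$. Second, the first
relation in (3) is printed for all $h\neq h'$, but it is derived, and is true in
general, only for disjoint sets. For instance, let $m=n=1$, $d=3$ and
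$h\subsetneq h'$. Then $\ol{M}_{\{h,h'\}}=(\PP^1)^3$, and
$H\psi\cdot T_hT_{h'}(\psi+T_{h'})$ is the class of a point on it.
\end{remark}

\begin{example}
For $m=d=1$ the set $\cH$ is empty, and we obtain the Chow ring of the variety
of pointed lines in $\PP^n$,
$$\QQ[H,\psi]\big/\big(H^{n+1},\ ((H+\psi)^{n+1}-H^{n+1})/\psi\big).$$
For $n=1$, formula (\ref{rho}) becomes $\rho_h=2wH+w^2\psi+\sum_gw_g^2T_g$, and
$\rho_\emptyset=0$ is the expression for $\psi$ found in \cite{P2}. In
particular $B^*(\ol{M}_{0,1}(\PP^1,2))$ is the quotient of
$\QQ[H,\psi,T_1,T_2]$ by
$$H^2,\quad T_1T_2\psi,\quad 4H+4\psi+T_1+T_2,\quad T_1(2H+\psi+T_2),\quad
T_2(2H+\psi+T_1).$$
\end{example}

\end{document}
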